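# Exact phase diagram and position of the mobility edge in sparsely coupled random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Guo and Gong proposed a tunable mobility edge in two diagonal random matrices joined by a random block, with about $N^\nu$ entries of size $N^{-\gamma/2}$ per row. We prove the bulk phase diagram of this model for all $0<\nu\le1$. For $\nu<1$ it differs from the predicted one. In the un-overlapped spectrum, localization begins at $\gamma=\min(2\nu,\nu+1/2)$, not at $3\nu/2$. The fractal dimensions in the overlapped and un-overlapped spectra are $1+\nu-\gamma$ and $1+2\nu-2\gamma$. An edge between localized and extended states exists for $\nu+1/2<\gamma<2\nu$, and it lies at distance $N^{1+2\nu-2\gamma+o(1)}$ outside the overlap. On its localized side the eigenvectors occupy single sites and the levels are Poissonian.

---

The Rosenzweig–Porter (RP) ensemble [1] is the simplest random matrix model with ergodic, non-ergodic extended (NEE) and localized phases [2,3]. Its NEE phase has been established rigorously [4,5]. Cipolloni, Erdős and Henheik recently extended this theory to any Hermitian matrix plus a small Wigner matrix, and obtained a mobility edge (ME) near a spectral edge [6]. Sparse matrices with a potential at most comparable to the hopping are treated in Ref. [7]. In these works every pair of sites has the same hopping variance.

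Lin, Guo and Gong [8] proposed a different mechanism, which acts in the bulk. Two diagonal blocks are coupled only to each other. States hybridize at first order where the two spectra overlap, and at second order elsewhere. Their phase diagram rests on a golden-rule argument and on exact diagonalization. For dense coupling, their second-order exponents also appear in the Wishart–RP ensemble, studied by cavity and replica methods in Ref. [9]. A sparse single-block model was studied by resonance counting in Ref. [10].

Here we solve the model of Ref. [8]. There are three contributions. (I) We prove the phase diagram. This confirms the predicted exponents at $\nu=1$ and corrects both fractal dimensions and one phase boundary for every $\nu<1$. (II) We locate the ME in energy and find the fractal dimension as the ME is approached. (III) We prove Poisson statistics in the localized phase. The proofs are in Secs. S1–S5.

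***Model and methods.*** The sites form two blocks $B_0,B_1$ of size $N$, and

$$
H=\operatorname{diag}(v_x)+W,\qquad W_{xy}=W_{yx}=t\,\xi_{xy}g_{xy}\quad(x\in B_0,\ y\in B_1). \tag{1}
$$

Inside each block $W$ vanishes. The $g_{xy}$ are standard Gaussians, and the $\xi_{xy}$ are Bernoulli variables of mean $p$. For $x\in B_\sigma$, the potential $v_x$ has a density $\rho_\sigma$ supported on a compact interval $J_\sigma$, on which it is Lipschitz and strictly positive. This includes the uniform densities of Ref. [8]. All variables are independent. We fix $0<\nu\le1$ and $\gamma$, and put

$$
t=N^{-\gamma/2},\qquad p=N^{\nu-1},\qquad d=Np=N^\nu,\qquad \tau=dt^2=N^{\nu-\gamma}.
$$

Fix a small $c_0>0$, and let $I_0$ be the set of points of $J_0$ at distance at least $c_0$ from its endpoints. Exchanging the blocks covers the interior of $J_1$. The results are expressed through

$$
\kappa(E)=\tau+\operatorname{dist}(E,J_1),\qquad \Gamma(E)=\frac{\tau^2}{\kappa(E)}. \tag{2}
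$$

For a normalized eigenvector $\psi$ we define

$$
D_q(\psi)=\frac{\ln\sum_x|\psi(x)|^{2q}}{(1-q)\ln N},
$$

with $q=1,\infty$ defined by limits. This is nonincreasing in $q$. An event has *overwhelming probability* if, for every $K$, it fails with probability at most $N^{-K}$ for large $N$.

***Theory of the transitions and phase diagram.*** The three phases are described by three theorems.

**Theorem 1 (NEE phase).** *Let $\nu<\gamma<2\nu$ and $\varepsilon>0$. With overwhelming probability, every eigenvector whose eigenvalue $\lambda\in I_0$ satisfies $N\Gamma(\lambda)\ge N^\varepsilon$ obeys*

$$
\left|D_q(\psi)-\frac{\ln(N\Gamma(\lambda))}{\ln N}\right|\le\varepsilon\qquad\text{for all }q\in[2/3,\infty].
$$

**Theorem 2 (localized phase).** *Let $I\subset I_0$ be an interval, possibly depending on $N$, with $|I|\ge1/N$. Assume either*

*(a) $\gamma>2\nu$, or*

*(b) $\nu<\gamma\le2\nu$ and $N\Gamma\le N^{-\varepsilon}$ on $I$, for a fixed $\varepsilon>0$.*

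*Then, for some $c>0$ and large $N$,*

$$
\mathbb E\sum_{\lambda\in I}\Big(1-\sum_x|\psi_\lambda(x)|^4\Big)\le N^{-c}\,\mathbb E\,\#\{\lambda\in I\}. \tag{3}
$$

*Let also $E_N\in I$ converge to $E_*$, which in case (a) is not an endpoint of $J_1$. Then the points $N(\lambda-E_N)$ converge to a Poisson process. Its intensity is $\rho_0(E_*)+\rho_1(E_*)$ in case (a) and $\rho_0(E_*)$ in case (b).*

By Eq. (3), all but a vanishing expected fraction of these eigenvectors carry weight $1-O(N^{-c/2})$ on one site. They therefore have $D_q\to0$ for $q\ge1$.

**Theorem 3 (ergodic phase).** *Let $\gamma<\nu$ and $\varepsilon>0$. With overwhelming probability, every eigenvector with $c_0\le|\lambda|/\sqrt\tau\le1/c_0$ has $\|\psi\|_\infty^2\le N^{-1+\varepsilon}$. Hence $D_q\to1$ for all $q>0$.*

In Theorem 3, $\sqrt\tau$ is the scale of the whole spectrum.

For $\gamma>\nu$, Eq. (2) gives $\Gamma=\tau$ in the overlapped spectrum, and $\Gamma\asymp\tau^2$ at fixed distance from $J_1$. The phase diagram follows.

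| | This work | Prediction of Ref. [8] |
|---|---|---|
| Ergodic transition | $\nu$ | $\nu$ |
| Localization transition, overlapped | $2\nu$ | $2\nu$ |
| Localization transition, un-overlapped | $\min(2\nu,\nu+\frac12)$ | $\frac32\nu$ |
| NEE dimension, overlapped | $1+\nu-\gamma$ | $2\nu-\gamma$ |
| NEE dimension, un-overlapped | $1+2\nu-2\gamma$ | $3\nu-2\gamma$ |

Thus the un-overlapped states with $3\nu/2<\gamma<\min(2\nu,\nu+1/2)$, predicted to be localized, are extended. At $\gamma=2\nu$ the dimension jumps to zero from $1-\nu$ in the overlapped spectrum. For $\nu<1/2$ it also jumps in the un-overlapped spectrum, from $1-2\nu$. Similar jumps were predicted for RP models with broadly distributed hopping [11,12].

The discrepancy has a simple heuristic explanation, which the proofs do not use. Reference [8] has the correct widths, but compares them with the spacing $N^{-\nu}$ among the direct neighbors of a site. In a second-order process a site reaches $\min(d^2,N)$ others. Delocalization then requires $\tau^2\min(d^2,N)\gg1$, which is our boundary. Once resonances proliferate, a state spreads over all $N\Gamma$ sites in its energy window, whether or not they are neighbors.

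For $\nu=0.6$, Ref. [8] reported a finite-size crossing at $\gamma=1.16$ in the un-overlapped spectrum, against a prediction of $0.9$. The limiting localization threshold is $1.1$.

***Position of the mobility edge.*** Suppose that an endpoint of $J_1$ lies inside $I_0$, and let $\nu+1/2<\gamma<2\nu$. By Theorems 1 and 2, the ME is fixed by $N\Gamma=N^{o(1)}$, that is,

$$
\operatorname{dist}(E_{\rm ME},J_1)=N^{1+2\nu-2\gamma+o(1)}. \tag{4}
$$

This distance is much larger than the first-order broadening $\tau$. At distance $N^{-a}$ from $J_1$ the dimension is

$$
D=1+2\nu-2\gamma+a,\qquad 2\gamma-2\nu-1<a\le\gamma-\nu. \tag{5}
$$

It interpolates between zero at the ME and the overlapped value.

For $\nu<\gamma<\min(2\nu,\nu+1/2)$ all of $I_0$ is extended, and for $\gamma>2\nu$ all of it is localized. In particular, for $\nu\le1/2$ the two parts of the spectrum localize together.

***Generality of the mechanism.*** One local law covers dense and sparse coupling, both parts of the spectrum, and the crossover between them. For $z=E+i\eta$, put $G=(H-z)^{-1}$ and

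$$
s_\sigma(\zeta)=\int\frac{\rho_\sigma(v)\,dv}{v-\zeta},\qquad \Phi_i(\zeta)=\sum_{j\in B_1}\frac{W_{ij}^2}{v_j-\zeta},\qquad \zeta_E=z+\tau s_0(E+i0).
$$

**Theorem 4 (local law).** *Let $\nu<\gamma<2\nu$ and $\varepsilon>0$. There is $c>0$ such that, uniformly for $E\in I_0$ with $N\Gamma(E)\ge N^\varepsilon$ and for $N^{-1+\varepsilon}\le\eta\le\tau$, with overwhelming probability*

$$
\begin{aligned}
1/G_{ii}&=v_i-z-\Phi_i(\zeta_E)+O(N^{-c}\Gamma), && i\in B_0,\\
1/G_{jj}&=v_j-\zeta_E+O(N^{-c}\kappa), && j\in B_1,\\
\operatorname{Im}\Phi_i(\zeta_E)&=(1+O(N^{-c}))\,\tau\operatorname{Im}s_1(\zeta_E)\asymp\Gamma .
\end{aligned}
$$

For $\eta\ll\tau$, the half-width $\tau\operatorname{Im}s_1(\zeta_E)$ reduces to $\pi\tau\rho_1(E)$ inside the overlap. At fixed distance outside it, the half-width is $\pi\tau^2\rho_0(E)\int\rho_1(v)(v-E)^{-2}dv$.

The real part of $\Phi_i$ has to remain random. In the un-overlapped spectrum its standard deviation is of order $t^2\sqrt d$, which exceeds $\Gamma$ when $\gamma>3\nu/2$. Beyond that line the level shifts dominate the width, but the states do not localize there.

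***Conclusion and remarks.*** Two conditions govern the extended states of the coupled model: $\gamma<2\nu$ and $N\Gamma(E)\gg1$. Only the second depends on energy, and it produces the ME. We have not treated the critical lines, the $N^{o(1)}$ window around the ME, or the outer spectral edges. Nor do we prove Wigner–Dyson statistics in the extended phases, or treat the variants in Ref. [8] with a Gaussian diagonal block or an orthogonal coupling.

---

# Supplemental Material

## S1. Notation and basic estimates

We use the Schur complement method for sparse matrices [13] and the induction on scales described in Ref. [14]. The additional ingredients are the weighted inequality of Sec. S2 and the treatment of the random shifts $\Phi_i$ in Sec. S3.

Write $X\prec Y$ if, for each $\epsilon>0$, $|X|\le N^\epsilon Y$ with overwhelming probability. Such bounds are uniform in sites and spectral parameters. **In Secs. S1–S4, each estimate is asserted also for every minor of $H$ with a bounded number of sites removed.** Sums run over the remaining sites.

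A superscript $(x)$ denotes removal of the site $x$. Let $w_x$ be column $x$ of $W$, let $P_\sigma$ project onto $B_\sigma$, and set $G_{[\sigma]}=P_\sigma GP_\sigma$ and $m_\sigma=N^{-1}\operatorname{Tr}G_{[\sigma]}$. The indices $i,k,l$ lie in $B_0$, and $j$ lies in $B_1$.

The standard resolvent identities are

$$
1/G_{xx}=v_x-z-\Sigma_x,\qquad \Sigma_x=w_x^TG^{(x)}w_x, \tag{S1}
$$

$$
G_{xy}=-G_{xx}(G^{(x)}w_x)_y,\qquad G_{yy}-G^{(x)}_{yy}=G_{xy}^2/G_{xx}\qquad(x\ne y). \tag{S2}
$$

For distinct $x,y$ in the same block they give

$$
G_{xy}=G_{xx}G^{(x)}_{yy}\,w_x^TG^{(xy)}w_y. \tag{S3}
$$

The Ward identity $\|Ge_x\|^2=\operatorname{Im}G_{xx}/\eta$ has two consequences. First, $|m_\sigma-m_\sigma^{(x)}|\le1/(N\eta)$. Second,

$$
|\partial_\eta G_{xy}|\le\eta^{-1}(\operatorname{Im}G_{xx}\operatorname{Im}G_{yy})^{1/2}. \tag{S4}
$$

So if $\eta$ is divided by $L\ge1$, then $|G_{xx}|$ and $\operatorname{Im}G_{xx}$ change by a factor at most $L$. The entry $G_{xy}$ changes by at most $L(\operatorname{Im}G_{xx}\operatorname{Im}G_{yy})^{1/2}$, evaluated at the original $\eta$.

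By the spectral theorem, an eigenvector with $|\lambda-E|\le\eta$ satisfies

$$
|\psi(x)|^2\le2\eta\operatorname{Im}G_{xx}(E+i\eta). \tag{S5}
$$

We use Bernstein's inequality in two forms. For independent $X_a$ with $|X_a|\le b$,
$\sum(X_a-\mathbb EX_a)\prec(\sum\mathbb E|X_a|^2)^{1/2}+b$. If also $X_a\ge0$, then $\sum X_a\prec\sum\mathbb EX_a+b$.

**Lemma 1.** *Let $w_a=t\xi_ag_a$ be a column of the coupling block and $w'$ an independent copy. Let $c_a$ and $M$ be independent of both. Then*

$$
\sum_a(w_a^2-t^2p)c_a\prec t^2\Big[\Big(p\sum_a|c_a|^2\Big)^{1/2}+\max_a|c_a|\Big],\qquad \|Mw\|^2\prec t^2\sum_a\xi_a\|Me_a\|^2 .
$$

*For symmetric $M$, put $Q(M)=\max|M_{ab}|+p^{1/2}\max_a\|Me_a\|+p\|M\|_{\rm HS}$. Then*

$$
\sum_{a\ne b}w_aM_{ab}w_b\prec t^2\Big(\sum_{a\ne b}\xi_a\xi_b|M_{ab}|^2\Big)^{1/2}\prec t^2Q(M),\qquad w^TMw'\prec t^2Q(M).
$$

*Proof.* The first bound is Bernstein's inequality in moment form, since $\mathbb E|w_a^2-t^2p|^n\le n!\,(Ct^2)^np$. Given the Bernoulli variables, the other expressions are Gaussian polynomials of degree two. By hypercontractivity they are dominated by their $L^2$ norms.

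It remains to bound the Bernoulli sums. Applying Bernstein's inequality first in $\xi$ and then in $\xi'$ gives

$$
\sum_{a,b}\xi_a\xi'_b|M_{ab}|^2\prec p^2\|M\|_{\rm HS}^2+p\max_a\|Me_a\|^2+\max|M_{ab}|^2 .
$$

For a single column, two distinct indices differ in some binary digit. The pairs $a\ne b$ are therefore covered by $O(\ln N)$ products of disjoint index sets, and the same bound applies to each. ∎

## S2. A weighted Ward inequality

In this section $\nu<\gamma\le2\nu$, so $d\tau\ge1$ and $t\le\tau$. For real $E$ put $\omega_x=\tau+|v_x-E|$. Then $\omega_j\ge\kappa$ and $\int\rho_1(v)(\tau+|v-E|)^{-2}dv\asymp1/\kappa$ for bounded $E$. Bernstein's inequality gives

$$
\sum_x\frac1{\omega_x}\prec N,\qquad \sum_j\frac1{\omega_j^2}\prec\frac N\kappa,\qquad t^2\sum_y\frac{\xi_{xy}}{\omega_y}\prec\tau,\qquad t^2\sum_j\frac{\xi_{ij}}{\omega_j^2}\prec\frac\tau\kappa. \tag{S6}
$$

**Lemma 2.** *For $h\ge\tau$ and $\Omega=\operatorname{diag}(h+|v_x-E|)$,*

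$$
\|\Omega^{-1/2}W\Omega^{-1/2}\|\prec(\tau/h)^{1/2}. \tag{S7}
$$

*Moreover,*

$$
\sum_y\omega_y|G_{yx}|^2\prec\frac\tau\eta\operatorname{Im}G_{xx}+|G_{xx}|. \tag{S8}
$$

*Simultaneously for all eigenpairs with $\lambda$ in a bounded interval,*

$$
\sum_y(\tau+|v_y-\lambda|)|\psi(y)|^2\prec\tau,\qquad\text{so that}\qquad\|P_1\psi\|^2\prec\tau/\kappa(\lambda). \tag{S9}
$$

*Proof.* Let $X$ be an $n\times n$ symmetric matrix with independent centered Gaussian entries, and let $\varsigma^2$ be its largest row sum of variances. The matrix Gaussian series bound [15] states that $\mathbb P(\|X\|\ge u)\le2ne^{-u^2/2\varsigma^2}$. Apply it given $v$ and $\xi$. Since $\varsigma^2\prec\tau/h$ by (S6), we obtain (S7).

Now take $h=N^\epsilon\tau$, so that the norm in (S7) is at most $1/2$ with overwhelming probability. Let $S=\operatorname{diag}(\operatorname{sgn}(v_x-E))$. For any vector $u$ and any $z'$ with $|\operatorname{Re}z'-E|\le\tau$,

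$$
\operatorname{Re}\langle Su,(H-z')u\rangle\ge\sum_y|v_y-E||u_y|^2-\tau\|u\|^2-\tfrac12\langle u,\Omega u\rangle .
$$

Hence

$$
\tfrac12\langle u,\Omega u\rangle\le(h+\tau)\|u\|^2+|\langle Su,(H-z')u\rangle| .
$$

Taking $u=Ge_x$ and $z'=z$ gives (S8). Taking $u=\psi$ and $z'=\lambda$, with $E$ in a grid of spacing $\tau$, gives (S9). ∎

## S3. Derivation of the local law

Under the hypotheses of Theorem 4, the parameter

$$
\theta=(d\tau)^{-1/2}+(N\eta)^{-1/2}+(N\Gamma)^{-1/2}+\tau^{1/2}
$$

is at most a fixed negative power of $N$. Put $\Gamma_0=\Gamma$ and $\Gamma_1=\kappa$. We will repeatedly use $t^2=\tau/d$, $\Gamma\kappa=\tau^2$ and $\Gamma\le\tau\le\kappa$.

Fix a small $\delta>0$. Write $X\lesssim Y$ for $X\prec N^{C\delta}Y$, where $C$ is an absolute constant. In this section $O(\cdot)$ is meant in this sense. We choose $\delta$ so small that all the factors $N^{C\delta}$ are negligible against $\theta^{-1}$.

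The induction hypothesis is

$$
\begin{gathered}
|G_{xy}|\lesssim1/\Gamma_\sigma\quad(x,y\in B_\sigma),\qquad |G_{jj}|\lesssim1/\omega_j,\\
1\lesssim\operatorname{Im}m_0,\qquad \sum_i|G_{ii}|\lesssim N,\qquad \operatorname{Im}m_1\lesssim\tau/\kappa .
\end{gathered}\tag{H}
$$

We show that (H), at an admissible $\eta$, implies both Theorem 4 and (H) with $\prec$ in place of $\lesssim$. By (S4), the improved bounds give (H) again on $[N^{-\delta}\eta,\eta]$. Thus $O(1/\delta)$ steps suffice, and the losses do not accumulate. Each step uses only boundedly many further minors.

**Initial scale.** Take $\eta=N^\delta\tau$ and $\Lambda_x=(v_x-z)^{-1}$. By (S7) and a Neumann series,

$$
|G_{xy}-\delta_{xy}\Lambda_x|\prec N^{-\delta/2}|\Lambda_x\Lambda_y|^{1/2}.
$$

With (S6), this gives the entry bounds and the bound on $\sum_i|G_{ii}|$.

With overwhelming probability, at least $cN\eta$ of the $v_i$ lie within $\eta$ of $E$. Since $\operatorname{Im}G_{ii}\ge\eta|G_{ii}|^2$, it follows that $\operatorname{Im}m_0\ge c$.

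Finally, Lemma 1 gives

$$
\operatorname{Im}\Sigma_j=\eta\|G^{(j)}w_j\|^2\prec t^2\sum_k\xi_{kj}\operatorname{Im}G^{(j)}_{kk}\prec\tau .
$$

So $\operatorname{Im}G_{jj}=|G_{jj}|^2(\eta+\operatorname{Im}\Sigma_j)\lesssim\tau/\omega_j^2$, and $\operatorname{Im}m_1\lesssim\tau/\kappa$. By (S4), (H) holds for $N^{-\delta}\tau\le\eta\le\tau$.

From now on assume (H) at an admissible $\eta\le\tau$.

**Step 1: quadratic forms.** The Ward identity gives

$$
t^2Q(G_{[0]})\lesssim\frac{t^2}\Gamma+t^2\sqrt{\frac p{\Gamma\eta}}+t^2p\sqrt{\frac N\eta}
=\frac\kappa{d\tau}+\frac\kappa{\sqrt{d\kappa N\eta}}+\frac\tau{\sqrt{N\eta}}\lesssim\theta\kappa .
$$

For the other block we use (S8), which yields

$$
\|G_{[1]}e_j\|^2\lesssim\frac\tau{\kappa^2\eta},\qquad \|G_{[1]}\|_{\rm HS}^2\lesssim\frac N\kappa\Big(\frac\Gamma\eta+1\Big).
$$

Therefore

$$
t^2Q(G_{[1]})\lesssim\Gamma\Big[\frac1{d\tau}+\frac1{\sqrt{d\tau N\eta}}+\frac1{\sqrt{N\eta}}+\frac1{\sqrt{N\Gamma}}\Big]\lesssim\theta\Gamma .
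$$

In summary,

$$
t^2Q(G_{[1-\sigma]})\lesssim\theta\,\Gamma_\sigma. \tag{S10}
$$

**Step 2: removing a site.** Let $x\ne y$ lie in $B_\sigma$. By (S3), Lemma 1 and (S10), $|G_{xy}|\lesssim\theta\Gamma_\sigma|G_{xx}||G^{(x)}_{yy}|$. Then (S2) and (H) give $G_{yy}=G^{(x)}_{yy}(1+O(\theta^2))$, and so

$$
|G_{xy}|\lesssim\theta\,\Gamma_\sigma|G_{xx}||G_{yy}|\lesssim\theta/\Gamma_\sigma. \tag{S11}
$$

For sites in different blocks, note that $\sum_l\xi_{lj}|G_{ll}^{(j)}|^2\lesssim d/\Gamma+\Gamma^{-2}$. Lemma 1 and (S11) give

$$
|(G^{(j)}w_j)_k|^2\prec t^2\sum_l\xi_{lj}|G^{(j)}_{kl}|^2\lesssim t^2|G^{(j)}_{kk}|^2(1+\theta^2d\Gamma)\lesssim\theta^2\tau^2|G^{(j)}_{kk}|^2 .
$$

Since $|G_{jj}||G^{(j)}_{kk}|\lesssim\tau^{-2}$, Eq. (S2) yields

$$
G_{kk}=G^{(j)}_{kk}(1+O(\theta^2)). \tag{S12}
$$

**Step 3: sums of independent variables.** Put $\zeta=z+\tau m_0$. By (H), with overwhelming probability $\zeta$ and its analogues for minors lie in a deterministic set

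$$
Z=\{\zeta':\ |\zeta'-E|\le N^{C\delta}\tau,\ \operatorname{Im}\zeta'\ge N^{-C\delta}\tau\}.
$$

For $\zeta'\in Z$ define $R_j=(v_j-\zeta')^{-1}$ and $r_i=(v_i-z-\Phi_i(\zeta'))^{-1}$. On $Z$, the quantity $|v-\zeta'|$ is comparable to $\tau+|v-E|$ up to factors $N^{C\delta}$. Hence $|R_j|\lesssim1/\omega_j$, and $\operatorname{Im}s_1(\zeta')$ is comparable to $\tau/\kappa$ in the same sense.

The following estimates hold simultaneously on $Z$:

$$
\frac1N\sum_jR_j=s_1(\zeta')+O(\theta\tau/\kappa),\qquad \sum_j(W_{ij}^2-t^2p)R_j^2=O(\theta\tau/\kappa), \tag{S13}
$$

$$
\operatorname{Im}\Phi_i=\tau\operatorname{Im}s_1(\zeta')+O(\theta\Gamma),\qquad |\Phi_i|\lesssim\tau,\qquad |\partial_{\zeta'}\Phi_i|\lesssim\tau/\kappa, \tag{S14}
$$

$$
\frac1N\sum_ir_i=s_0(E+i0)+O(\theta),\qquad \sum_i|r_i|\prec N. \tag{S15}
$$

It suffices to prove them for fixed $\zeta'$. All these functions have polynomially bounded Lipschitz constants, so a fine grid then gives uniformity.

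In the first part of (S13), the Bernstein error is $(N\kappa)^{-1/2}=(N\Gamma)^{-1/2}\tau/\kappa$. In the second, Lemma 1 gives the error $t^2(\sqrt{d/\kappa^3}+\kappa^{-2})\lesssim\theta\tau/\kappa$.

The same computation with $\operatorname{Im}R_j\lesssim\tau/\omega_j^2$ in place of $R_j^2$ proves the first part of (S14). Its other two parts follow from (S6). In particular $\Gamma\lesssim\operatorname{Im}\Phi_i$.

For (S15), condition on $W$ and on the potentials in $B_1$. This fixes all the $\Phi_i$ and leaves the $r_i$ independent, with

$$
\mathbb Er_i=s_0(z+\Phi_i),\qquad |r_i|\lesssim1/\Gamma,\qquad \mathbb E|r_i|^2\lesssim1/\Gamma,\qquad \mathbb E|r_i|\le C\ln N .
$$

Because $\rho_0$ is Lipschitz near $E$, the function $s_0$ is Hölder-$\frac12$ there, up to the real axis. Thus $s_0(z+\Phi_i)=s_0(E+i0)+O(\tau^{1/2})$. Bernstein's inequality proves (S15). Its second part loses no factor $N^{C\delta}$, because $N\Gamma\ge N^\varepsilon$.

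**Step 4: the block $B_1$.** Now evaluate $R_j$ at $\zeta$. By Lemma 1, (S10) and $t^2\sqrt{d/\Gamma}=\sqrt{\kappa/d}\le\theta\kappa$,

$$
\Sigma_j=\tau m_0+O(\theta\kappa),\qquad G_{jj}=R_j(1+O(\theta)). \tag{S16}
$$

We also need a finer estimate on average over $j$. Put $U_j=t^2\sum_k\xi_{kj}|G_{kk}|$. By Lemma 1, (S11) and (S12), the off-diagonal part of $\Sigma_j$ is bounded by

$$
t^2\Big(\sum_{k\ne l}\xi_{kj}\xi_{lj}|G^{(j)}_{kl}|^2\Big)^{1/2}\lesssim\theta\Gamma t^2\sum_k\xi_{kj}|G^{(j)}_{kk}|^2\lesssim\theta U_j .
$$

Using (S12) in the diagonal part as well, we get

$$
\Sigma_j=\sum_kW_{kj}^2G_{kk}+O(\theta U_j),\qquad |\Sigma_j|\lesssim U_j .
$$

Exchanging the sums and using (S6) and (H) gives $\sum_j\omega_j^{-2}(U_j+\tau)\lesssim N\tau/\kappa$.

Let $F_j=G_{jj}-R_j=R_jG_{jj}(\Sigma_j-\tau m_0)$. The preceding bounds imply

$$
\max_j|F_j|\lesssim1/\kappa,\qquad \sum_j|F_j|\lesssim N\tau/\kappa. \tag{S17}
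$$

Since $\tau m_0=t^2p\sum_kG_{kk}$, they also give

$$
\sum_jF_j=\sum_kG_{kk}\sum_j(W_{kj}^2-t^2p)R_j^2+O(\theta N\tau/\kappa)=O(\theta N\tau/\kappa), \tag{S18}
$$

where the last step is (S13). In particular, $m_1=s_1(\zeta)+O(\theta\tau/\kappa)$.

**Step 5: the block $B_0$.** By Lemma 1 and (S10),

$$
\Sigma_i=\sum_jW_{ij}^2G^{(i)}_{jj}+O(\theta\Gamma)=\Phi_i(\zeta^{(i)})+\sum_jW_{ij}^2F_j^{(i)}+O(\theta\Gamma).
$$

The $F_j^{(i)}$ are independent of $w_i$. Lemma 1, with (S17) and (S18) applied to $H^{(i)}$, gives

$$
\sum_jW_{ij}^2F_j^{(i)}\lesssim\frac{\theta\tau^2}\kappa+\frac{t^2\sqrt{d\tau}}\kappa+\frac{t^2}\kappa\lesssim\theta\Gamma .
$$

Moreover $|\zeta-\zeta^{(i)}|\le\tau/(N\eta)$. By (S14),

$$
\Sigma_i=\Phi_i(\zeta)+O(\theta\Gamma),\qquad G_{ii}=r_i(1+O(\theta)), \tag{S19}
$$

with $r_i$ evaluated at $\zeta$.

**Step 6: closing the induction.** Equations (S15) and (S19) give

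$$
m_0=s_0(E+i0)+O(\theta),\qquad \sum_i|G_{ii}|\prec N .
$$

Hence $\zeta=\zeta_E+O(\theta\tau)$. By (S14), we may replace $\zeta$ by $\zeta_E$ in (S19), and likewise in (S16).

Now $\operatorname{Im}\zeta_E\asymp\tau$ and $|\zeta_E-E|\le C\tau$, with constants independent of $N$. Consequently $|v_j-\zeta_E|\asymp\omega_j$ and $\operatorname{Im}s_1(\zeta_E)\asymp\tau/\kappa$. This proves Theorem 4. Together with (S11) and the formula for $m_1$, it also proves (H) with $\prec$. ∎

## S4. Fractal dimensions of the extended states

*Proof of Theorem 1.* Let $\varepsilon'=\varepsilon/4$ and $\eta=N^{-1+\varepsilon'}$. Apply Theorem 4, with $\varepsilon'$ in place of $\varepsilon$, at the admissible points of a grid in $I_0$ of spacing $\eta$. Given $\lambda$, choose a grid point $E$ within $\eta$ of it. Since $\eta\le\tau$, we have $\Gamma(E)\asymp\Gamma(\lambda)$, so $E$ is admissible.

With $r_i$ evaluated at $\zeta_E$, Eq. (S5) gives

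$$
|\psi(i)|^2\le C\eta\Gamma|r_i|^2\le C\eta/\Gamma,\qquad |\psi(j)|^2\le C\eta/\kappa\le C\eta/\Gamma .
$$

Therefore $D_\infty\ge\ln(N\Gamma)/\ln N-\varepsilon$.

For the upper bound, condition as in the proof of (S15). Then $\mathbb E|r_i|^{4/3}\le C\Gamma^{-1/3}$ and $|r_i|^{4/3}\le C\Gamma^{-4/3}\le CN\Gamma^{-1/3}$. Bernstein's inequality yields

$$
\sum_i|\psi(i)|^{4/3}\prec(\eta\Gamma)^{2/3}N\Gamma^{-1/3}=N^{2\varepsilon'/3}(N\Gamma)^{1/3}.
$$

On $B_1$, Hölder's inequality, (S6) and (S9) give

$$
\sum_j|\psi(j)|^{4/3}\le\Big(\sum_j\omega_j|\psi(j)|^2\Big)^{2/3}\Big(\sum_j\omega_j^{-2}\Big)^{1/3}\prec\tau^{2/3}(N/\kappa)^{1/3}=(N\Gamma)^{1/3}.
$$

Thus $D_{2/3}\le\ln(N\Gamma)/\ln N+\varepsilon$. Monotonicity in $q$ completes the proof. ∎

*Proof of Theorem 3.* Divide $H$ by $\sqrt\tau$. In the new units $t^2=1/d$ and $|v_x|\le C\tau^{-1/2}$. Let $c_0\le|E|\le1/c_0$ and $N^{-1+\varepsilon/2}\le\eta\le1$, and put $\theta'=d^{-1/2}+(N\eta)^{-1/2}+\tau^{-1/2}$.

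We use the same induction on scales, with the hypothesis $\max|G_{xy}|\lesssim1$. It holds at $\eta=1$. Given the hypothesis, (S1), (S2), Lemma 1 and the Ward identity yield

$$
G_{xy}=O(\theta')\quad(x\ne y),\qquad G_{xx}(z+m_{1-\sigma})=-1+O(\theta')\quad(x\in B_\sigma).
$$

Averaging gives $m_\sigma(z+m_{1-\sigma})=-1+O(\theta')$. Subtracting the two equations and using $|z|\ge c_0$, we find $m_0-m_1=O(\theta')$. So $m_\sigma^2+zm_\sigma+1=O(\theta')$.

It follows that $|m_\sigma|\le C$, then that $|z+m_{1-\sigma}|\ge c$, and finally that $|G_{xx}|\le C$. This closes the induction. Equation (S5), applied on a grid, proves the theorem. ∎

## S5. Localization and Poisson statistics

We use spectral averaging [16,17] and, in case (a), the fractional moment method [18]. The spectrum is almost surely simple, because its discriminant is a nonzero polynomial in the potentials.

For real $E$ put $Y_x(E)=\|G^{(x)}(E)w_x\|^2=\partial_E\Sigma_x(E)$. An energy $E\notin\operatorname{spec}H^{(x)}$ is an eigenvalue of $H$ exactly when $v_x=E+\Sigma_x(E)$. In that case $|\psi(x)|^2=1/(1+Y_x(E))$.

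Let $H_{x,E}$ be $H$ with this value of $v_x$. The change of variables $dv_x=(1+Y_x)\,dE$ gives, for $x\in B_\sigma$ and any $\mathcal F\ge0$,

$$
\mathbb E\sum_\lambda|\psi_\lambda(x)|^2\mathcal F(\lambda,H)=\int dE\ \mathbb E\big[\rho_\sigma(E+\Sigma_x(E))\,\mathcal F(E,H_{x,E})\big]. \tag{S20}
$$

Eigenvalues shared with $H^{(x)}$ contribute for only finitely many values of $v_x$. Summing (S20) over $x$ gives the Wegner bound $\mathbb E\#\{\lambda\in I\}\le CN|I|$, which also holds for minors.

In case (b), the inequality $N\tau\ge d\tau\ge1$ gives

$$
\tau/\kappa\le N^{-\varepsilon},\qquad N\kappa\ge N^\varepsilon. \tag{S21}
$$

**Lemma 3.** *For some $c>0$, $\mathbb E\min(1,Y_x(E))\le N^{-c}$. In case (a) this holds for all $x$ and $E$. In case (b) it holds for $x\in B_0$ and all bounded $E$ with $N\Gamma(E)\le N^{-\varepsilon}$.*

*Proof.* (a) Choose $s<1$ with $s\gamma/2>\nu$, so that $dt^s$ is a negative power of $N$. Let $\chi_n$ be the maximum of $\sum_y\mathbb E|G_{xy}(E)|^s$ over $x$ and over all minors with $n$ sites.

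By (S1), the average of $|G_{xx}|^s$ over $v_x$ is at most a constant $C_s$. Subadditivity and independence give, in a minor with $n$ sites,

$$
\sum_y\mathbb E|(G^{(x)}w_x)_y|^s\le dt^s\chi_{n-1}.
$$

So (S2) yields $\chi_n\le C_s(1+dt^s\chi_{n-1})$. By induction, $\chi_n\le2C_s$ for all $n$ when $N$ is large. Hence $\mathbb EY_x^{s/2}\le2C_sdt^s$, which proves the claim.

(b) Let $(\mu,\varphi_\mu)$ be the eigenpairs of $H^{(i)}$. Averaging over $w_i$ gives

$$
\mathbb E_{w_i}Y_i(E)=\frac\tau N\sum_\mu\frac{\|P_1\varphi_\mu\|^2}{(\mu-E)^2}.
$$

Put $\ell=N^{-1-\varepsilon/2}$. By the Wegner bound, the probability that some $\mu$ lies within $\ell$ of $E$ is at most $CN^{-\varepsilon/2}$. The same bound gives $\mathbb E\sum_{|\mu-E|>u}(\mu-E)^{-2}\le CN/u$ for every $u>0$.

For $|\mu-E|\le\kappa/2$, Eq. (S9) gives $\|P_1\varphi_\mu\|^2\le N^{\varepsilon/8}\tau/\kappa$ with overwhelming probability. Off the exceptional events, these terms contribute at most $CN^{\varepsilon/8}\Gamma/\ell\le CN^{-3\varepsilon/8}$ in expectation. The remaining terms contribute at most $C\tau/\kappa\le CN^{-\varepsilon}$. ∎

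*Proof of Eq. (3).* The left side equals

$$
\sum_x\mathbb E\sum_{\lambda\in I}|\psi_\lambda(x)|^2\big(1-|\psi_\lambda(x)|^2\big).
$$

By (S20), a site covered by Lemma 3 contributes at most $C\int_I\mathbb E\min(1,Y_x)\,dE\le CN^{-c}|I|$. In case (b), the sites of $B_1$ together contribute at most $CN^{1-\varepsilon/2}|I|$, by (S9), (S21) and the Wegner bound.

Next, $|\Sigma_i(E)|\le\|w_i\|Y_i(E)^{1/2}$ and $\mathbb E\|w_i\|^2=\tau\to0$. So $\Sigma_i(E)\to0$ in probability, uniformly on $I$. Since $I\subset I_0$, Eq. (S20) gives $\mathbb E\#\{\lambda\in I\}\ge cN|I|$. This proves (3), after decreasing $c$. ∎

*Proof of Poisson convergence.* Write $\Xi(f)=\sum_\lambda f(N(\lambda-E_N))$, and let $\varrho$ be the claimed intensity. As in Minami's work [19], it suffices to consider finite sums

$$
f(u)=\sum_nb_n\operatorname{Im}\frac1{u-\alpha_n},\qquad b_n>0,\quad \operatorname{Im}\alpha_n>0 .
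$$

Indeed, these approximate every nonnegative compactly supported continuous function in $L^1$, and the Wegner bound controls the error. For such $f$,

$$
\Xi(f)=\frac1N\sum_nb_n\operatorname{Im}\operatorname{Tr}G(z_n),\qquad z_n=E_N+\alpha_n/N .
$$

Let $\mathcal L_N(s)=\mathbb Ee^{-s\Xi(f)}$ and $E_u=E_N+u/N$. By (S20),

$$
-\mathcal L_N'(s)=\frac1N\sum_\sigma\sum_{x\in B_\sigma}\int du\,f(u)\,\mathbb E\Big[\rho_\sigma(E_u+\Sigma_x(E_u))\,e^{-s\Xi_{x,u}(f)}\Big], \tag{S22}
$$

where $\Xi_{x,u}$ refers to $H_{x,E_u}$. All sites in one block contribute equally.

In case (b), the contribution of $B_1$ is at most $\mathbb E\sum_\lambda f(N(\lambda-E_N))\|P_1\psi_\lambda\|^2$, which tends to zero. For $|\lambda-E_N|\le\kappa/2$ this follows from (S9) and (S21). For the other eigenvalues it follows from the Wegner bound and $N\kappa\to\infty$.

Fix $u$ and one of the remaining sites $x$. Lemma 3, with $\varepsilon/2$ in place of $\varepsilon$, gives $Y_x(E_u)\to0$ in probability. Hence $\Sigma_x(E_u)\to0$ in probability. The spectral theorem also gives

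$$
\|G^{(x)}(z_n)w_x\|\le\Big(1+\frac{|u-\alpha_n|}{\operatorname{Im}\alpha_n}\Big)Y_x(E_u)^{1/2}\to0 .
$$

For any value of $v_x$,

$$
\operatorname{Tr}G-\operatorname{Tr}G^{(x)}=G_{xx}\big(1+w_x^T(G^{(x)})^2w_x\big). \tag{S23}
$$

For the matrix $H_{x,E_u}$, Eq. (S1) reads

$$
1/G_{xx}(z_n)=(E_u-z_n)\big(1+w_x^TG^{(x)}(E_u)G^{(x)}(z_n)w_x\big).
$$

Thus $\Xi_{x,u}(f)=\Xi^{(x)}(f)+f(u)+o(1)$ in probability.

For the original matrix, $\mathbb E|G_{xx}|^{1/2}\le C$, so $G_{xx}/N\to0$ in probability. Equation (S23) then gives $\Xi(f)=\Xi^{(x)}(f)+o(1)$.

Dominated convergence in (S22) now yields, uniformly for $s\in[0,1]$,

$$
-\mathcal L_N'(s)=\varrho\,\mathcal L_N(s)\int f(u)e^{-sf(u)}du+o(1).
$$

Since $\mathcal L_N(0)=1$, we conclude that $\mathcal L_N(1)\to\exp[-\varrho\int(1-e^{-f})\,du]$. This is the Laplace functional of the Poisson process of intensity $\varrho$. ∎
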